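# Unimodular Subgraphs and Invariant Forests in Hyperbolic Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Lyons, and Schramm proved that every unimodular random tree of bounded degree is a cluster of an invariant percolation on a regular tree. We extend this theorem to graphs with cycles, including every Cayley graph of a cocompact Fuchsian group. We determine exactly when the extension holds among planar groups, amenable groups, and cocompact lattices of symmetric spaces of non-compact type. We also answer their question about rays: a ray of an invariant forest need not converge to the ideal boundary, either in a word-hyperbolic group or in $\mathbb H^d$ for any $d\ge4$.

## 1. Introduction

The cluster of the identity in an invariant percolation on a Cayley graph obeys the Mass-Transport Principle. Is that the only restriction on its law? Benjamini, Lyons, and Schramm (2015) showed that on a regular tree it is. They also pointed out that on the triangular lattice it is not, because copies of the infinite Sierpiński gasket cannot be packed there with positive density.

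We show that among planar groups, the Euclidean plane is the only obstacle. If a group is virtually a free product of free groups and hyperbolic surface groups, then in each of its Cayley graphs, *every* unimodular random connected subgraph is a cluster of an invariant percolation (Theorem 4.3). Some vertices must be allowed to be closed, since a cluster may surround a hole too small for another copy. For convex subgraphs in right-angled Coxeter groups no closed vertices are needed (Theorem 4.1), and this case contains the theorem for trees. In cubulated hyperbolic groups, and in $\mathbb H^d$, it suffices that the convex hull have finite volume per vertex (Theorem 4.2). Hyperfinite subgraphs meet this condition, so these groups contain no analogue of the gasket.

We also give a general obstruction, which makes these results sharp in several classes (Corollary 5.2). For a cocompact lattice in $\mathbb H^d$, for example, unimodularity characterizes clusters iff $d=2$.

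The closest earlier work is that of Benjamini and Timár (2021) and Timár and Tóth (2021), who determine which unimodular planar graphs can be drawn invariantly in the Euclidean or hyperbolic plane. They construct a drawing that has positive intensity. For us the embedding is prescribed and may have density 0, so infinitely many copies must be fitted together. Our method is a measurable form of the reflection argument of Scott (1978), as developed by Haglund (2008) and Haglund and Wise (2008). Raimbault (2026) used right-angled convex envelopes in a related way to construct invariant random subgroups.

We then consider rays. Benjamini, Lyons, and Schramm proved that a.s. all rays of an invariant forest in $\mathbb H^2$ converge to ideal boundary points, and asked about higher dimensions and word-hyperbolic groups. We give a small-cancellation group with a free subgroup of rank 3 that has a non-convergent ray (Theorem 6.1). Baker and Riley (2013) found a free subgroup whose inclusion has no continuous extension to the boundary, and Dular (2026) found such subgroups in real hyperbolic space. However, every ray converges in Dular's examples, as it does in the examples of Baker–Riley type studied by Halder, Mj, and Sardar (2025). The latter authors asked whether rays of a hyperbolic subgroup can fail to converge (their Question 6.14), and Theorem 6.1 answers this as well.

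A different, random, construction gives non-convergent rays in $\mathbb H^d$ for all $d\ge4$ (Theorem 7.1). When $d\ge5$, our packing theorem lets us keep the vertices a fixed distance apart. We do not know whether this refinement is possible for $d=4$, and we do not settle the question about rays for $d=3$.

## 2. Definitions

See Aldous and Lyons (2007) for unimodular networks and Bridson and Haefliger (1999) for hyperbolic groups.

Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, with identity $o$ and with $\Gamma$ acting on the left. A **subnetwork** is a non-empty connected subgraph with marks from a Polish space. A probability measure $\mu$ on subnetworks containing $o$ is **unimodular** if
$$\int\sum_{x\in K}f(K,o,x)\,d\mu(K)=\int\sum_{x\in K}f(K,x,o)\,d\mu(K)\tag{2.1}$$
for all Borel $\Gamma$-invariant $f\ge0$.

A **labeled percolation** is a random marked subgraph of $G$. Its vertices and edges are called open, and its components are called clusters. We call $\mu$ **realizable** with density $\delta>0$ if there is an invariant labeled percolation in which $o$ is open with probability $\delta$ and, given that it is open, its cluster has law $\mu$. Realizable measures are unimodular.

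It is convenient to remove the root. Let $X$ be a connected locally finite graph or $\mathbb H^d$, and let $\Gamma$ act on $X$ **geometrically**, that is, properly and cocompactly by isometries. By **objects** we mean the points of a standard Borel $\Gamma$-space, each equipped, in a Borel and equivariant way, with a non-empty closed support in $X$. We use the same letter for an object and its support.

An **intensity** is an invariant measure $m$ on objects such that $m[K\cap B\ne\emptyset]<\infty$ for all bounded $B$. A **packing** of $m$ at rate $\delta$ is an invariant random collection $\mathcal P$ of disjoint objects whose mean measure is $\delta m$. That is, $\mathbf E\sum_{K\in\mathcal P}f(K)=\delta\int f\,dm$ for all Borel $f\ge 0$.

Equation (2.1) says that $\mu$ and $\gamma\mu$ agree on the event $\{o,\gamma\in K\}$ for each $\gamma\in\Gamma$. Thus, $\mu$ is unimodular iff it is the restriction to $\{o\in K\}$ of an intensity $m$ on subnetworks, which is then unique. It is realizable with density $\delta$ iff $m$ has a packing at rate $\delta$.

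**Lemma 2.1.** *Let $m$ be an intensity.*

*(i) Let $D$ be an equivariant Borel map from objects to objects such that $D_*m$ is an intensity with a packing at rate $\delta$. Then there is an invariant random collection with mean measure $\delta m$ whose members have disjoint images under $D$.*

*(ii) Suppose that $\Gamma$ is a lattice in a larger group that acts on $X$ and on the objects and preserves $m$. If $m$ has a packing, then it has one at the same rate that is invariant under the larger group.*

*Proof.* For (i), disintegrate $m$ over $D_*m$. The conditional laws are a.e. equivariant, by uniqueness and the countability of $\Gamma$. Replace each member of the packing by an independent sample from its conditional law. For (ii), translate the packing by a Haar-random coset of $\Gamma$. ∎

## 3. Convex Hulls

Write $J(A)$ for the union of all geodesics between points of $A$. An intensity $m$ has **finite hull** if $m[J(K)\cap B\neq\emptyset]<\infty$ for all bounded $B$. Our first lemma is a graph version of a theorem of Benjamini and Eldan (2012).

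**Lemma 3.1.** *For every hyperbolic graph of bounded degree there is a constant $C$ such that for every walk $a_0,\dots,a_n$, the set $J(\{a_0,\dots,a_n\})$ has at most $C(n+1)$ vertices.*

*Proof.* Write $|x|$ for the distance from $a_0$ and $(x|y)$ for the Gromov product at $a_0$. The construction of visual metrics (Väisälä, 2005, Section 5) gives $\epsilon,C_1>0$, depending only on the hyperbolicity constant, such that for all $x_0,\dots,x_k$ with $k\ge1$,
$$e^{-\epsilon(x_0|x_k)}\le C_1\sum_{j=1}^k e^{-\epsilon(x_{j-1}|x_j)}.\tag{3.1}$$

Fix an integer $t\ge0$. Give each $i$ with $|a_i|\ge t$ the weight $e^{-\epsilon(|a_i|-t)}\le1$. Each maximal interval of such indices begins with an index of weight 1, so it can be split into subintervals with total weights in $[1,3)$.

Let $i,j$ lie in one subinterval. Since $(a_l|a_{l+1})\ge|a_l|-1$, inequality (3.1) gives $(a_i|a_j)\ge t-C_2$. Hence geodesics from $a_0$ to $a_i$ and to $a_j$ are within bounded distance of each other at time $t$. The number of vertices at distance $t$ on geodesics from $a_0$ to the walk is therefore at most a constant times the total weight. The sum of the total weights over $t$ is at most $(n+1)/(1-e^{-\epsilon})$. Since triangles are thin, the whole hull lies within bounded distance of these geodesics. ∎

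Call $\mu$ **hyperfinite** if one can add marks, preserving unimodularity, that describe successively coarser partitions of $K$ into finite connected sets, with any two vertices eventually in the same part.

**Proposition 3.2.** *In a Cayley graph of a hyperbolic group, the intensity of every hyperfinite unimodular measure has finite hull.*

*Proof.* A part $A$ is covered by a walk with fewer than $2|A|$ terms, so $|J(A)|\le2C|A|$. Let every vertex of every part $A$ of the $n$th partition send mass $1/|A|$ to each vertex of $J(A)$. By mass transport,
$$m[o\in J(A)\text{ for some part }A]\le2C.$$
These events increase to $\{o\in J(K)\}$. ∎

Let $\mathcal S$ be the class of groups that are virtually a free product of finitely many infinite cyclic groups and fundamental groups of closed orientable surfaces of genus at least 2. These groups are hyperbolic.

**Proposition 3.3.** *If $\Gamma\in\mathcal S$ acts geometrically on a graph $G$, then every intensity on subnetworks of $G$ has finite hull.*

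*Proof.* Let $G'$ be a Cayley graph of a finite-index subgroup. Transfer $K$ to $G'$ by the orbit map, and take a neighborhood of fixed radius to make it connected. This sends intensities to intensities. By the stability of quasi-geodesics, it does not affect finiteness of the hull. Thus, we may assume that $\Gamma$ is itself a free product as above, with its standard generators.

Then $K$ meets each coset of a factor in a connected or empty set, and $J(K)$ is the union of the hulls of these intersections. So it suffices to treat one factor. For $\mathbb Z$ we have $J(K)=K$. For a surface group, $G$ is embedded in $\mathbb H^2$ and $\Gamma$ preserves orientation. The directed edges of $K$ are then partitioned into facial walks, each closed or bi-infinite.

A vertex of $J(K)\setminus K$ lies on a geodesic $P$ that meets $K$ only at its endpoints $x$ and $y$. We claim that $x$ and $y$ lie on a common facial walk. Join them by a simple path in $K$. Together with $P$, this path bounds a closed disc, and the part $K'$ of $K$ in that disc is finite and connected. The face of $K'\cup P$ that adjoins $P$ inside the disc is bounded by $P$ and a walk between $x$ and $y$. That walk is part of a facial walk of $K$, as claimed.

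Give the directed edges IID uniform labels in $[0,1]$. Cut the facial walks after each edge whose label is less than $1/n$. The resulting pieces are finite. For a piece $A$ of length $l$, let the tail of each of its edges send mass $1/l$ to each vertex of $J(A)$. By Lemma 3.1 and mass transport,
$$m[o\in J(A)\text{ for some piece }A]\le2C\deg_G(o)\,m[o\in K].$$
If $o\in J(K)\setminus K$, then by the claim, this event occurs for all large $n$. Now apply Fatou's lemma. ∎

## 4. Invariant Percolation

A **right-angled Coxeter group** $W$ is generated by finitely many involutions, subject only to the further relations that certain pairs of them commute. We use the Cayley graph of these generators. A vertex set is **convex** if it contains the vertices of every geodesic between two of its points.

**Theorem 4.1.** *Let $\mu$ be carried by subnetworks of $W$ whose vertex sets are convex. Then $\mu$ is unimodular iff it is realizable with density 1.*

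*Proof.* The idea is to reflect one sample repeatedly across its boundary edges.

For $x\in K$ and a generator $s$, put $x\cdot s:=xs$ if $xs\in K$, and $x\cdot s:=x$ otherwise. This is an involution of the vertices of $K$. If distinct generators $s,t$ commute, then by convexity, $K$ meets the square $\{x,xs,xt,xst\}$ in one vertex, two adjacent vertices, or all four. In each case, $(x\cdot s)\cdot t=(x\cdot t)\cdot s$. Hence we have a right action of $W$ on the vertices of $K$.

Let $W_K$ be the stabilizer of $o$ in this action. Following a path in $K$ shows that $o\cdot x=x$ for $x\in K$. So $K$ contains exactly one element of each coset $W_Kx$, and
$$\mathcal P(K):=\{wK: w\in W_K\}$$
partitions $W$.

Define $\tau_sK:=sK$ if $s\in K$, and $\tau_sK:=K$ otherwise. If $\mu$ is unimodular, then $\tau_s$ preserves $\mu$. Moreover,
$$\mathcal P(\tau_sK)=s\,\mathcal P(K).$$
Indeed, if $s\notin K$, then $s\in W_K$, while if $s\in K$, then $W_{sK}=sW_Ks$. Thus, $\mathcal P(K)$ has an invariant law when $K\sim\mu$, and its member containing $o$ is $K$. The converse holds for every Cayley graph. ∎

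When no pairs commute, the Cayley graph is a regular tree and every connected set is convex. A unimodular random tree of degree at most $d$ becomes a unimodular subnetwork when it is embedded uniformly in the $d$-regular tree, and its intensity is then invariant under all automorphisms. Theorem 4.1 and Lemma 2.1(ii) therefore give the theorem of Benjamini, Lyons, and Schramm.

Call a group **cubulated** if some finite-index subgroup acts geometrically on a CAT(0) cube complex. The groups in $\mathcal S$ are cubulated. So is some cocompact lattice in $\mathrm{Isom}(\mathbb H^d)$ for each $d\ge2$, by Bergeron, Haglund, and Wise (2011). We use two further results.

* A cubulated hyperbolic group has a finite-index subgroup that embeds in a right-angled Coxeter group and preserves a convex set on which it has finitely many orbits (Agol, 2013; Haglund and Wise, 2008).
* In a uniformly locally finite CAT(0) cube complex, the combinatorial convex hull of a $k$-quasiconvex set lies within bounded distance of that set. The bound depends only on $k$ and the complex (Haglund, 2008).

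**Theorem 4.2.** *Let a cubulated hyperbolic group $\Gamma$ act geometrically on $X$, and let $r>0$. Every intensity $m$ with finite hull has a packing at positive rate whose members are at distance at least $r$ from each other. The same holds for $X=\mathbb H^d$ with the full isometry group in place of $\Gamma$.*

*Proof.* Let $\Gamma'\le W$ be a finite-index subgroup as above, and let $Y$ be its convex set. After conjugating, we have $o\in Y$. Let $y_1,\dots,y_k$ represent the $\Gamma'$-orbits in $Y$. Fix $x_0\in X$ and $r_0$ such that $\Gamma'x_0$ is $r_0$-dense. Put
$$A(K):=\{\gamma\in\Gamma': d(\gamma x_0,K)\le r+r_0\},$$
and let $D(K)\subseteq Y$ be the smallest convex set containing $A(K)$. If $D(K)$ and $D(K')$ are disjoint, then $d(K,K')\ge r$.

The graph $Y$ is quasi-isometric to $X$, hence hyperbolic. So the sets $J(A(K))$ are uniformly quasiconvex, and $D(K)$ lies within bounded distance of $J(A(K))$. By the stability of quasi-geodesics, $y_i\in D(K)$ forces $J(K)$ to meet a fixed bounded set. Therefore
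$$v:=\sum_{i=1}^k m[y_i\in D(K)]<\infty.$$

For each coset $w\Gamma'$ in $W$, push $m$ forward by $K\mapsto(wD(K),w\Gamma')$. Let $\widetilde m$ be the sum of these measures. We regard such a pair as a subnetwork by giving its vertex $x$ the mark $x^{-1}w\Gamma'$. Then $\widetilde m$ is $W$-invariant, and the objects containing $o$ have mass
$$\sum_{w\Gamma'}m[w^{-1}\in D(K)]=v.$$
By Theorem 4.1, $\widetilde m$ has a packing at rate $1/v$. The members whose coset is $\Gamma'$ form a $\Gamma'$-invariant packing of $D_*m$ at that rate. Now apply both parts of Lemma 2.1. For the last assertion, take $\Gamma$ to be a cubulated cocompact lattice in $\mathrm{Isom}(\mathbb H^d)$. ∎

Combining this with Propositions 3.2 and 3.3 gives our main result.

**Theorem 4.3.** *(i) In every Cayley graph of a group in $\mathcal S$, a probability measure on subnetworks containing $o$ is realizable iff it is unimodular. More generally, if a group in $\mathcal S$ acts geometrically on a graph, then every intensity on its subnetworks has a packing at positive rate.*

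*(ii) In every Cayley graph of a cubulated hyperbolic group, every hyperfinite unimodular measure is realizable.*

In (i), the density can be bounded below in terms of the Cayley graph alone. Otherwise, choose $\mu_n$ that is not realizable with any density above $4^{-n}$, and add $n$ to its marks. Then $\sum_{n\ge1}2^{-n}\mu_n$ would not be realizable at all.

## 5. Obstructions

Call an infinite finitely generated group **sparse** if for every $\epsilon>0$, its Cayley graph has an invariant random non-empty connected subgraph $\omega$ with $\mathbf P[o\in\omega]<\epsilon$. Taking a neighborhood of fixed radius multiplies this probability by at most a constant, so sparseness does not depend on the generators. It also passes between cocompact lattices in the same group: translate $\omega$ by a Haar-random coset, and take the points of the other lattice within a fixed distance.

**Theorem 5.1.** *If $\Gamma$ has a sparse subgroup $\Delta$, then every Cayley graph $G$ of $\Gamma$ has a unimodular measure on unmarked connected subgraphs that is not realizable.*

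*Proof.* We first modify $\omega$, in the Cayley graph of $\Delta$, so that any two samples must intersect. Let each vertex outside $\omega$ choose as its parent a uniform neighbor closer to $\omega$. By mass transport, a.s. each vertex has finitely many descendants, counting itself. Add to $\omega$ every vertex having a descendant at distance at least $r$ from $\omega$. The resulting set is connected and $r$-dense, and it decreases to $\omega$ as $r\to\infty$. Fix a large $r$. Then add the ball of radius $r$ about each vertex of $\omega$ independently with very small probability. Since $\omega$ is infinite, a.s. some ball is added.

We thereby obtain invariant connected sets $\omega_n$ with $p_n:=\mathbf P[o\in\omega_n]\le4^{-n}$, and numbers $r_n$, such that a.s. $\omega_n$ is $r_n$-dense and contains a ball of radius $r_n$. Any two sets with these two properties intersect. Define the $\Gamma$-invariant intensity
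$$m:=\sum_{n\ge1}\frac{2^{-n}}{p_n}\sum_{\gamma\Delta\in\Gamma/\Delta}\mathrm{law}(n,\gamma\omega_n),$$
which gives mass 1 to the objects containing $o$. In a packing of $m$ at rate $\delta$, at most one object with label $n$ lies in $\Delta$. The expected number of such objects is $\delta2^{-n}/p_n\ge\delta2^n$. Hence $\delta=0$.

Finally, forget the label and replace each set by its neighborhood in $G$ of a fixed radius, large enough to make it connected. This gives an intensity on connected subgraphs. By Lemma 2.1(i), it has no packing at positive rate. ∎

The following groups are sparse.

* *Finitely generated groups $N\rtimes\langle t\rangle$ with $N$ infinite and finitely generated and $t$ of infinite order*, such as $\mathbb Z^2$. Keep every $n$th coset of $N$, with a uniform offset. From each kept vertex, independently with probability $1/n$, add the $t$-path to the next kept coset. The density is at most $2/n$.
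* *Infinite Kazhdan groups.* Hutchcroft and Pete (2020) construct invariant percolations of arbitrarily small density with a unique infinite cluster.
* *One-ended amenable groups.* These have an invariant one-ended spanning tree (Timár, 2019). Keep the vertices with at least $n$ descendants.

**Corollary 5.2.** *Let $G$ be a Cayley graph of $\Gamma$. Consider the property that every unimodular measure on subnetworks of $G$ is realizable.*

*(i) If $G$ is quasi-isometric to a planar graph, then the property holds iff $\Gamma$ does not contain $\mathbb Z^2$.*

*(ii) If $\Gamma$ is amenable, then it holds iff $\Gamma$ is virtually cyclic.*

*(iii) If $\Gamma$ is a cocompact lattice in the isometry group of a symmetric space of non-compact type, then it holds iff that space is a hyperbolic plane.*

*Proof.* We apply Theorems 4.3 and 5.1. In (i), $\Gamma$ is virtually a free product of free groups and surface groups (MacManus, 2023), so it lies in $\mathcal S$ or contains $\mathbb Z^2$. In (ii), $\Gamma$ is virtually cyclic or one-ended.

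In (iii), lattices in $\mathbb H^2$ lie in $\mathcal S$. In higher rank, $\Gamma$ contains $\mathbb Z^2$ (Prasad and Raghunathan, 1972). In the quaternionic and octonionic cases, $\Gamma$ is Kazhdan. In each remaining case it suffices to find one cocompact lattice that maps onto $\mathbb Z$ with finitely generated kernel. Llosa Isenrich and Py (2024) provide one in each complex dimension at least 2. In $\mathbb H^d$ with $d\ge3$, a cubulated cocompact lattice is virtually residually finite rationally solvable (Agol, 2008) and has first $\ell^2$-Betti number 0. By Kielak (2020), such a group has a finite-index subgroup of the required kind. ∎

We do not have a classification for all finitely generated groups.

## 6. Rays in a Hyperbolic Group

A **ray** is a simple infinite path. Our example uses the words of Rips (1982). Its pattern of relations follows the highly distorted examples of Mitra (1998); see also Barnard, Brady, and Dani (2007). Fix a large $n$, and put
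$$R_k(x,y):=xy^{kn+1}xy^{kn+2}\cdots xy^{kn+n},$$
$$\Gamma:=\big\langle a_1,a_2,c_1,c_2,s\ \big|\ c_ia_jc_i^{-1}=R_{2i+j-2}(a_1,a_2),\ \ sa_js^{-1}=R_j(c_1,c_2)\ \ (i,j=1,2)\big\rangle.$$

**Theorem 6.1.** *The group $\Gamma$ is hyperbolic, and $a_1,a_2,s^2$ freely generate a subgroup whose Cayley tree contains a ray that does not converge in $\Gamma\cup\partial\Gamma$. Thus, once $s^2$ is added to the generators, the edges labeled $a_1,a_2,s^2$ form a deterministic invariant spanning forest in which every tree has a non-convergent ray.*

*Proof.* The relators have length at least $n^2$. Each subword $xy^lx$ occurs only once, so pieces have length $O(n)$. Hence the presentation is $C'(1/6)$ and $\Gamma$ is hyperbolic.

Two distinct words $R_k$ do not commute, so they freely generate a subgroup. The first four relations therefore define a double HNN extension $M$ of the free group $F:=\langle a_1,a_2\rangle$. Killing $F$ shows that $C:=\langle c_1,c_2\rangle$ is free and that $F\cap C=1$. The group $\Gamma$ is in turn an HNN extension of $M$, with $sFs^{-1}\le C$.

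Consider a reduced word of $F*\langle s^2\rangle$ that involves $s$. Replace each subword $sfs^{-1}$, where $1\ne f\in F$, by its value in $C\setminus1$. Every power of $s$ loses at most one letter, so none disappears. Now an element lying between $s$ and $s^{-1}$ is not in $F$, and an element lying between $s^{-1}$ and $s$ is not in $C$. By Britton's lemma, the word is non-trivial in $\Gamma$. This proves freeness.

Let $F^+$ and $C^+$ be the sets of non-empty positive words in $F$ and $C$. Let $E^+,E^-\subseteq\partial\Gamma$ be the sets of accumulation points of $F^+$ and of $(F^+)^{-1}$. Each has at least two points, since $a_1$ and $a_2$ have disjoint fixed-point sets in $\partial\Gamma$. For $w\in F^+$ we have $wE^+\subseteq E^+$. For $u\in C^+$ we have $uF^+u^{-1}\subseteq F^+$, whence $uE^\pm\subseteq E^\pm$.

Suppose that $u_k\in C^+$ tend to $\xi\in\partial\Gamma$. Along a subsequence, $u_k\zeta\to\xi$ for all but at most one $\zeta\in\partial\Gamma$. Taking $\zeta\in E^\pm$ shows that $\xi\in E^+\cap E^-$. Since $sF^+\subseteq C^+s$, it follows that $sE^+\subseteq E^+\cap E^-$, and hence
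$$E^+\subseteq s^{-2}E^+\cap s^{-2}E^-.\tag{6.1}$$

Fix a metric on the compactification $\Gamma\cup\partial\Gamma$, and let $\xi_0,\xi_1,\dots$ alternate between two points of $E^+$. Put $g_0:=1$, and suppose that $g_kE^+\supseteq E^+$. By (6.1), $\xi_k\in g_ks^{-2}E^-$. So there is $w_k\in F^+$ such that $g_{k+1}:=g_ks^{-2}w_k^{-1}$ is within $2^{-k}$ of $\xi_k$. The induction continues because
$$g_{k+1}E^+\supseteq g_ks^{-2}E^+\supseteq g_kE^+\supseteq E^+.$$
The reduced word $s^{-2}w_0^{-1}s^{-2}w_1^{-1}\cdots$ labels a ray that accumulates at both chosen points. ∎

## 7. Rays in Hyperbolic Space

**Theorem 7.1.** *For every $d\ge4$, there is a random forest embedded in $\mathbb H^d$, with isometry-invariant law, that a.s. has a ray that does not converge to an ideal boundary point. Its edges are geodesic segments of length at most 1, and the expected number of edges meeting any bounded set is finite. For $d\ge5$, we may also require that its vertices be at least a fixed distance apart.*

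The ray will travel back and forth along a geodesic line, making each trip inside a fiber of a different fibered 3-manifold. One fiber can serve the lines of many nearby levels, so we can keep very few fibers. We first arrange the 3-manifolds in a tree-like pattern, then build an abstract forest, and finally draw it.

Let $\mathcal U$ be the set of finite binary words. We call its elements **types**.

**Lemma 7.2.** *There are a torsion-free lattice $\Lambda<\mathrm{Isom}(\mathbb H^4)$, a geodesic line $\ell$ whose stabilizer $\Sigma$ is an infinite cyclic group of translations, and subgroups $\Gamma_u\le\Lambda$ for $u\in\mathcal U$, with the following properties.*

*(a) $\Gamma_u$ maps onto $\mathbb Z$ with finitely generated free kernel $F_u$, and $1\ne\Sigma\cap\Gamma_u\le F_u$.*

*(b) Call the cosets $\lambda\Sigma$ **lines** and the cosets $\lambda\Gamma_u$ **sheets** of type $u$. Call a line and a sheet incident if they intersect. The incidence graph has no cycle in which every two consecutive sheets have different types.*

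We identify $\lambda\Sigma$ with the geodesic $\lambda\ell$.

*Proof.* Use the hyperboloid model of the form $-3x_0^2+x_1^2+x_2^2+x_3^2+x_4^2$. Let $\Lambda$ consist of the integral isometries congruent to the identity modulo 3. This lattice is torsion-free by Minkowski's lemma, and rational isometries commensurate it.

We need two facts about a rational totally geodesic subspace $S$. First, its stabilizer acts trivially on the positive definite space $S^\perp$, again by Minkowski's lemma. Second, if the stabilizer is cocompact on $S$, then for each $R$, distinct translates of $S$ by a deep enough congruence subgroup are at distance at least $R$. Indeed, the elements $\lambda$ with $d(S,\lambda S)<R$ form finitely many double cosets of the stabilizer. Modulo a large integer, no element of a non-trivial one of these double cosets preserves $S$.

Let $\mathbb H^3:=\{x_4=0\}$ and $P:=\{x_3=x_4=0\}$. Over $\mathbb Q$, the form is isotropic on the first subspace and anisotropic on the second. So the stabilizer of $\mathbb H^3$ is a non-cocompact arithmetic lattice, while that of $P$ is cocompact. By the virtual fibering of Bianchi groups (Agol, 2008), the former has a finite-index subgroup $\Gamma$ that maps onto $\mathbb Z$ with finitely generated free kernel $F$.

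Take $g\ne1$ in the commutator subgroup of the stabilizer of $P$ in $\Gamma$. Then $g\in F$, and $g$ is a pure translation along a line $\ell\subset P$. This line is rational because it spans the image of $g-1$. Hence $\Sigma$ acts trivially on $\ell^\perp$ and is infinite cyclic, and $\Sigma\cap\Gamma\le F$.

For $x\notin\ell$, let $\nu(x)$ be the direction of the perpendicular from $\ell$ to $x$, viewed in the unit 2-sphere of $\ell^\perp$. The half-space $\{x_3\ge0\}$ of $\mathbb H^3$ has as its set of directions a closed half great circle, $A$.

*Step 1.* We claim that for each $\eta>0$, there are a finite-index subgroup $\Gamma'\le\Gamma$, a homomorphism $\sigma:\Gamma'\to\Lambda$, and a $\sigma$-equivariant quasi-isometric embedding $\psi:\mathbb H^3\to\mathbb H^4$ that fixes $P$ pointwise, such that $\nu(\psi(x))$ is within $\eta$ of $A$ for all $x\notin\ell$.

We use bending, as in Johnson and Millson (1987), through an angle close to $\pi$. Let $\rho$ be a rational rotation about $P$ through an angle $\pi-\alpha$, where $0<\alpha<\eta/2$. Choose $\Gamma_0$ of finite index in $\Gamma\cap\rho^{-1}\Lambda\rho$ so that distinct planes $\gamma P$, $\gamma\in\Gamma_0$, are at distance at least $R$, where $R$ is large. The rotation $\rho_{\gamma P}:=\gamma\rho\gamma^{-1}$ is well defined because the stabilizer of $P$ commutes with $\rho$.

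These planes divide $\mathbb H^3$ into chambers whose adjacency graph is a tree. Let $C_0$ be the chamber adjoining $P$ on the side $x_3>0$. On the chamber $C$ reached from $C_0$ by crossing $P_1,\dots,P_k$, let $\psi$ equal
$$b(C):=\rho_{P_1}\rho_{P_2}^{-1}\rho_{P_3}\cdots\rho_{P_k}^{\pm1}.$$
Let $\Gamma'\le\Gamma_0$ be the subgroup preserving the parity of chambers. For $\gamma\in\Gamma'$, we have $b(\gamma C)=b(\gamma C_0)\gamma b(C)\gamma^{-1}$. So $\sigma(\gamma):=b(\gamma C_0)\gamma$ is a homomorphism for which $\psi$ is equivariant. Its values lie in $\Lambda$, since $b(\gamma C_0)$ is a product of terms $\gamma_1(\rho\gamma_1^{-1}\gamma_2\rho^{-1})\gamma_2^{-1}$ with $\gamma_i\in\Gamma_0$.

The map $\psi$ sends geodesic segments to broken geodesics whose angles are at least $\alpha$ and whose inner segments have length at least $R$. By the standard local-to-global property, there is $c=c(\alpha)$ such that for large $R$, such a path stays within $c$ of the geodesic joining its ends. Moreover, the distance between its ends is at least half its length minus $c$. Thus, $\psi$ is a quasi-isometric embedding, and consequently $\sigma$ is injective.

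Apply this to the perpendicular from $\ell$ to $x$. Its image starts orthogonally to $\ell$, in a direction within $\alpha$ of $A$, and has no corner before time $R$. For large $R$, this initial direction is within $\eta/2$ of $\nu(\psi(x))$. The claim follows.

*Step 2.* Choose poles on the sphere so that $A$ avoids them and latitude is strictly monotone along $A$. The rotations of $A$ about the polar axis through the angles $1,1/2,1/3,\dots$ are disjoint, and each is at positive distance from the union of the others. Rational rotations are dense in $SO(\ell^\perp)$. Hence there are rational $\kappa_u\in SO(\ell^\perp)$ and $\eta_u>0$ such that the $2\eta_u$-neighborhoods $O_u$ of $\kappa_uA$ are pairwise disjoint.

Apply Step 1 with $\eta=\eta_u$, and replace $\psi$ and $\sigma$ by $\kappa_u\psi$ and $\kappa_u\sigma\kappa_u^{-1}$. Restrict $\sigma$ to a finite-index subgroup so that its image $\Gamma_u$ lies in $\Lambda$. Restrict it further so that whenever $\gamma\ell\ne\ell$, the line $\sigma(\gamma)\ell=\psi(\gamma\ell)$ is at distance at least $R_u$ from $\ell$. This is possible for any $R_u$, by the second fact above and because $\psi$ is a quasi-isometric embedding. Property (a) is inherited from $\Gamma$. We choose $R_u$ so that a half-space at distance at least $R_u/2$ from a point has visual radius less than $\eta_u$ from there.

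*Step 3.* Since $\Sigma$ acts trivially on $\ell^\perp$, each line $L=\lambda\ell$ has a well-defined direction map $\nu_L:=\nu\circ\lambda^{-1}$. If $L\neq L'$ are incident to one sheet of type $u$, then $\nu_L(L')$ is within $\eta_u$ of $\kappa_uA$. Consider the hyperplane that orthogonally bisects their common perpendicular. By the choice of $R_u$, the closed side of this hyperplane containing $L'$ is mapped by $\nu_L$ into $O_u$.

Suppose there were a cycle as in (b), with successive lines $L_i$. Let $U_i$ be the side containing $L_i$ of the hyperplane associated to $L_{i-1}$ and $L_i$. Then $\nu_{L_i}$ maps $U_{i+1}$ and the complement of $U_i$ into disjoint sets. Hence $U_{i+1}\subsetneq U_i$ for every $i$, which is impossible around a cycle. ∎

Let $V:=\Lambda\times\mathcal U$, and regard the sheets of type $u$ as subsets of $\Lambda\times\{u\}$. Fix points $z_u\in\mathbb H^4$ in distinct $\Lambda$-orbits. The **position** of $(\lambda,u)$ is $\lambda z_u$.

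**Lemma 7.3.** *Let $e_1,e_2,\dots$ represent the $\Lambda$-orbits of unordered pairs in $V$, and let $w_j$ be arbitrary positive numbers. There is a $\Lambda$-invariant random forest $\mathfrak F$ on $V$ with*
$$\sum_j w_j\,\mathbf P[e_j\in\mathfrak F]<\infty\tag{7.1}$$
*that a.s. contains a ray whose positions accumulate at both ends of $\ell$.*

*Proof.* The construction has parameters $N_u\in\mathbb N$ and $\epsilon_u\in(0,1)$, chosen later. All random choices are independent.

Each line is incident to finitely many sheets of each type, and it chooses one of each type uniformly. By Lemma 7.2(b), the chosen incidences form a forest, $\mathcal I$.

A basis of $F_u$ makes each set $\lambda F_u\times\{u\}$ into a tree, which we call a **fiber**. The fibers of a sheet are ordered like $\mathbb Z$, and an incident line meets exactly one of them. In each sheet of type $u$, select every $N_u$th fiber, with a uniform offset.

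Given a line $L$, consider its chosen sheet of type $u$, and the first selected fiber at or after the one that $L$ meets. The cyclic group stabilizing both $L$ and the sheet acts freely on this fiber, by (a). Let $A_u(L)$ be its axis in the fiber.

Up to the action of $\Lambda$, there are only $N_u$ possibilities for the pair $(L,A_u(L))$. This has two consequences. First, the positions of $A_u(L)$ lie at bounded Hausdorff distance from $L$. Orienting $\ell$ therefore orients all lines and axes. Second, there is $B_u\ge1$, depending on $N_u$, such that axes of distinct lines in a fiber of type $u$ share at most $B_u$ edges. Indeed, two elements of a free group commute if their axes overlap in more than the sum of their translation lengths, and commuting translations of $\mathbb H^4$ have the same axis.

Mark each edge of each fiber of type $u$ with probability $\epsilon_u$. **Cut** a marked edge if no other marked edge of its fiber is within distance $3B_u$. The cuts divide the selected fibers into **clusters** and a.s. divide every axis into finite **spans**. Color the spans of each axis alternately 0 and 1, using a fair coin to choose between the two colorings.

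The **tip** of a span of type $u$ is its last vertex if the length $|u|$ is even, and its first vertex otherwise. Join the tip of each span of color $i$ on $A_u(L)$ to the vertex of $A_{ui}(L)$ whose position is nearest, breaking ties by the orientation. Call these new edges **rungs**. Let $\mathfrak F$ consist of the clusters and the rungs. Its law is invariant.

*There are no cycles.* The spans of a fixed line $L$, joined by their rungs, form a forest, because each span has exactly one rung leading to a longer type. Call its components **families**. If two distinct spans of one axis are in the same family, then following their rungs leads to a common span, whose type records the color of both. So they have the same color and are not adjacent.

Form a bipartite multigraph whose vertices are the clusters and the families, with one edge for each span. Contracting the clusters of $\mathfrak F$ leaves the families, which are trees, glued according to this multigraph. It thus suffices to show that the multigraph has no cycle.

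Suppose it has one. A cluster contains at most one span of each line, so consecutive families on the cycle belong to different lines. Map the cycle into $\mathcal I$ by sending clusters to their sheets and families to their lines. Root the image tree at a sheet, and take a sheet $Q$ farthest from the root. Let $u$ be its type. If $Q$ is the root, then all clusters of the cycle lie in $Q$. Otherwise, consider a stretch of the cycle that enters $Q$ from its parent line and ends at the next return to that line.

In either case, we obtain distinct clusters $c_0,\dots,c_k$ in $Q$, where $k\ge1$, and lines $L_0,\dots,L_k$ with $L_{i-1}\ne L_i$, such that:

* for $1\le i\le k$, the clusters $c_{i-1}$ and $c_i$ contain spans from one family of $L_i$;
* both $c_0$ and $c_k$ meet $A_u(L_0)$.

All these clusters lie in one fiber. The shortest path $P_i$ from $c_{i-1}$ to $c_i$ in the fiber lies in $A_u(L_i)$. Its first and last edges are cut, and they are distinct because the two spans are not adjacent. Hence $P_i$ has more than $3B_u$ edges.

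Concatenate $P_1,\dots,P_k$, using simple connecting paths within the clusters. Backtracking can occur only where $P_{i+1}$ retraces the end of $P_i$, and then for at most $B_u$ edges. After it is erased, the path still begins with the first $2B_u$ edges of $P_1$ and ends with the last edge of $P_k$. It is therefore the shortest path from $c_0$ to $c_k$, so it lies in $A_u(L_0)$. But then $A_u(L_0)$ and $A_u(L_1)$ share more than $B_u$ edges, a contradiction.

*Choice of parameters.* The fiber edges of type $u$ form finitely many orbits, and each is present with probability at most $1/N_u$. Choose the $N_u$ so that their total contribution to (7.1) is finite. Once this is done, the possible rungs leaving type $u$ form finitely many orbits, since the distances between the positions of their endpoints are bounded. A rung starts at an endpoint of a cut edge, so it is present with probability at most $2\,\mathrm{rank}(F_u)\epsilon_u$. Thus, (7.1) holds whenever the $\epsilon_u$ are small enough.

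Start at a vertex of $A_\emptyset(\ell)$ whose position is nearest to a fixed point. Walk to the tip of its span, follow the rung, and repeat. This traces a ray. The vertex at which it enters a type of length $k$ is independent of the marks on types of length at least $k$. So we may choose the $\epsilon_u$, by induction on $k=|u|$, so small that the following has probability at least $1-2^{-k}$. In the ball model, the position of the next tip is within $2^{-k}$ of the forward end of $\ell$ if $k$ is even, and of the backward end if $k$ is odd. The Borel–Cantelli lemma completes the proof. ∎

*Proof of Theorem 7.1.* Suppose first that $d=4$. For each $j$, join the positions of the endpoints of $e_j$ by a polygonal path with sides of length at most 1, and extend equivariantly. There are only countably many paths, and $\Lambda$ acts freely. By general position, we may take the paths to be simple and to meet only at common endpoints. Apply Lemma 7.3 with $w_j$ equal to the number of sides of the $j$th path, and draw the edges of $\mathfrak F$. The expected number of sides per fundamental domain is finite. Translating by a Haar-random element of $\mathrm{Isom}(\mathbb H^4)/\Lambda$ gives the required forest.

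For $d\ge5$, we use an extra dimension to spread the edges out. Write $\mathbb H^5=\mathbb H^4\times\mathbb R\subseteq\mathbb H^d$, with metric $\cosh^2t\,dx^2+dt^2$. For each $j$, join the positions of the endpoints of $e_j$ by a path $p_j$ whose projection to $\mathbb H^4/\Lambda$ is a smooth embedded arc or loop avoiding the other points $z_u$.

Represent $(\lambda,u)$ by the vertical ray $\{\lambda z_u\}\times[t_u,\infty)$, and represent $\lambda e_j$ by the horizontal path $\lambda p_j\times\{h_j\}$. To choose the heights, list all vertex orbits and edge orbits in one sequence, with each edge after its endpoints. Assign them rapidly increasing even integers in this order. At each stage only finitely many vertical rays are present in the quotient, while horizontal distances are scaled by a factor that we may take as large as we like. We can therefore arrange that the vertical rays stay far apart. We can also arrange that at unit scale, each horizontal path is nearly straight within its level, far from its translates, and far from the vertical rays other than at its own ends.

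Subdivide the vertical rays at integer heights. Replace the horizontal paths by inscribed geodesic polygons with sides of length in $[1/2,1]$. This gives an embedded $\Lambda$-invariant graph whose vertices are at least $1/4$ apart.

Draw each edge of $\mathfrak F$ as its horizontal path together with the parts of the two vertical rays below its ends. This replaces the vertices of $\mathfrak F$ by paths, so the result is a forest. It has a non-convergent ray, since vertical displacement does not change the nearest point on $\ell$. Let $K$ be the object consisting of this forest together with $\mathbb H^4$.

The drawing of $e_j$ lies in a ball centered on $\mathbb H^4$, of some radius $r_j$ that does not depend on $\mathfrak F$. Take $w_j:=e^{(d-1)r_j}$ in Lemma 7.3, and define the isometry-invariant measure
$$m:=\int_{\mathrm{Isom}(\mathbb H^d)/\Lambda}\mathrm{law}(gK)\,dg.$$
Any union of $\mathbb H^4$ and balls centered on it is quasiconvex, with a universal constant. So $J(K)$ lies within bounded distance of the union of $\mathbb H^4$ and the balls belonging to edges of $\mathfrak F$. For bounded $B$, the contribution of $\mathbb H^4$ to $m[J(K)\cap B\ne\emptyset]$ is finite because $\mathbb H^4/\Lambda$ has finite volume. The contribution of the balls is at most a constant times the sum in (7.1).

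Thus, $m$ is an intensity with finite hull. Theorem 4.2 gives an isometry-invariant packing of $m$ at positive rate whose members are at distance at least 1 from each other. Condition it to be non-empty, and take the union of its forests. ∎

In $\mathbb H^3$, the rays of finitely generated free Kleinian groups converge, by the existence of Cannon–Thurston maps (Mj, 2017). What remains of the question of Benjamini, Lyons, and Schramm for real hyperbolic spaces is the following.

**Question 7.4.** Does every ray a.s. converge in an invariant forest in $\mathbb H^3$ with bounded edge lengths and finite intensity? What about $\mathbb H^4$ if the vertices are a fixed distance apart?
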